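\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LW}{\mathrm{LW}}
\newcommand{\one}{\mathbf{1}}

\title{Autobidding with Unassured Budgets:\\ Exact Price of Anarchy and Optimal Budget Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An advertiser typically instructs her autobidder with two numbers, a budget and a maximum bid per click. The platform can verify neither, so the choice of these numbers is a game among the advertisers. For first-price auctions with pacing, Feng, Lucier and Slivkins (STOC 2024) placed the price of anarchy of this game between $2$ and $4$, for liquid welfare at mixed and Bayes--Nash equilibria.

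We show that it is exactly $(3+\sqrt5)/2\approx2.618$. The upper bound allows concave values, convex costs of money and hard budgets, and it extends to coarse correlated equilibria. The lower bound is approached by pure equilibria with four advertisers and two items, so the factor $2$ previously stated for pure equilibria has to be corrected. We then replace pacing by the bid-discount rule of Chen et al., which scales bids for ranking but charges them in full. With the same messages, the price of anarchy falls to $\gamma\approx2.188$, and no budget control rule for first-price auctions does better. For quasi-linear advertisers without true budgets, the two ratios are $2$ and $e/(e-1)$. Both upper bounds come from comparing the platform's multipliers before and after one advertiser changes her message.
\end{abstract}

\section{Introduction}\label{sec:intro}

Online advertisers seldom bid on individual impressions. They give the platform a budget and a maximum bid per click, and an autobidder takes part in the auctions for them. In first-price markets, the standard way to respect the budget is \emph{pacing}: all bids of an advertiser are scaled by one multiplier, which is lowered until her spending fits. The resulting outcome is essentially unique and can be computed by convex programming~\cite{Conitzer}.

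This description treats the two numbers as facts about the advertiser, but she chooses them. Her value for clicks may be concave, and money may become more costly to her as she spends more. Two numbers cannot express such preferences. She may also understate her budget to keep prices low. Feng, Lucier and Slivkins~\cite{FLS} model this choice as a \emph{metagame} and evaluate it by liquid welfare, the total willingness to pay for the allocation. They bound the price of anarchy of mixed and Bayes--Nash equilibria between $2$ and $4$, and they state that it equals $2$ for pure equilibria. This leaves the worst-case efficiency of pacing undetermined, and it does not tell us whether pacing is the right rule.

\begin{quote}
\emph{How much liquid welfare is lost when advertisers choose their constraints strategically, and which budget control method loses the least?}
\end{quote}

We answer both parts for first-price auctions. Our approach comes from Chen et al.~\cite{Chen}, who study budget control when buyers misreport their \emph{priors}. They describe a budget control method by a tuple of multipliers satisfying a complementarity condition, which they call budget-extracting. They then show that manipulating the inputs of the optimal auction amounts to bidding in a first-price auction with discounted ranking. We take the same view of misreported \emph{budgets}. Once the multipliers have adjusted, an advertiser is simply buying clicks at a uniform price, against a supply curve formed by her rivals. The budget-extracting condition limits how steep this curve can be, and that limit determines the price of anarchy.

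\subsection{Main Contributions}

We obtain three groups of results. Table~\ref{tab:results} lists the constants.

\begin{table}[t]
\centering
\caption{Price of anarchy of the metagame. Each entry in the last two rows is exact for pure, mixed, coarse correlated and Bayes--Nash equilibria. The lower bounds in the last row use priority tie-breaking.}
\label{tab:results}
\medskip
\begin{tabular}{lll}
\toprule
& General preferences & Quasi-linear, no true budgets\\
\midrule
Pacing, mixed and Bayesian~\cite{FLS} & between $2$ and $4$ & at most $4$\\
Pacing & $(3+\sqrt5)/2\approx2.618$ & $2$\\
Bid-discount & $\gamma\approx2.188$ & $e/(e-1)\approx1.582$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{The exact price of anarchy of pacing.}
Let $\varphi=(1+\sqrt5)/2$. We prove that the price of anarchy of the pacing metagame is $\varphi^2$ (Theorem~\ref{thm:pacing}). This improves the upper bound of $4$, for the same class of preferences, and raises the lower bound to meet it. Our lower bound uses pure equilibria and therefore contradicts the factor $2$ stated for them in~\cite{FLS}. Example~\ref{ex:counter} gives a small instance that can be checked without the rest of the paper.

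\paragraph{Optimality of bid discounts.}
The bid-discount rule of~\cite{Chen} accepts the same messages and is computed by a linear program. We prove that its price of anarchy is at most $\gamma\approx2.188$ (Theorem~\ref{thm:discount}). We also prove a matching lower bound for every platform that adds budget control to a first-price auction, in the sense of Definition~\ref{def:platform} (Theorem~\ref{thm:lower}). Bid discounts are thus worst-case optimal in this class, and pacing is not.

\paragraph{Supply guarantees for a deviating advertiser.}
A deviation changes the multipliers of all rivals, so the deviator does not face fixed bids. For each mechanism we bound what she can buy after this response, in terms of the revenue collected before it (Theorems~\ref{thm:supply-pacing} and~\ref{thm:supply-discount}). These two statements do not involve preferences or equilibrium.

\subsection{Related Work}

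\paragraph{Manipulating the inputs of a platform.}
Tang and Zeng~\cite{TZ} show that Myerson's auction with manipulated priors behaves like a first-price auction. Chen et al.~\cite{Chen} extend this to publicly known budgets and do not study welfare. We use their bid-discount first-price auction and its duality characterization. We also adapt two of their arguments: taking the entrywise maximum of two multiplier tuples, and following the group of buyers whose multipliers rise.

The closest work is~\cite{FLS}, whose game we study. They also analyze how pacing prices react to a budget, and their deviation also targets an advertiser's expected optimal bundle at expected prices. Our upper bound uses a different budget for this deviation and a sharper conversion from utility to money. Alimohammadi et al.~\cite{AMP} ask when value maximizers report their constraints truthfully. Afiouni and Kroer~\cite{AK} prove a factor of $2$ for pacing equilibria in general pay-your-bid mechanisms when the constraints are given. Kroll et al.~\cite{KST} mention a duality-based analysis of the metagame by Kim Thang, which we have not compared with Example~\ref{ex:counter}.

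\paragraph{Liquid welfare at equilibrium.}
Liquid welfare was introduced by Dobzinski and Paes Leme~\cite{DP}. With one item and budget-only messages, pacing is the proportional mechanism~\cite{JT}. For that mechanism with budgets, Caragiannis and Voudouris~\cite{CV16} proved an upper bound of $2.78$, and Christodoulou, Sgouritsa and Tang~\cite{CST} improved it to $\varphi^2$, also when bidders place separate bids on several resources. For linear costs of money, our final calculation is essentially theirs. In the metagame, however, a single number controls all of an advertiser's bids, her rivals' spending moves between items, and costs are convex.

The constant $\gamma$ is known from simultaneous first-price auctions with item-by-item bids~\cite{Deng,CB}; see~\cite{KST} for a recent general treatment. Those analyses keep the rivals' bids fixed during a deviation. The logarithmic integral in our proof is the standard one for first-price auctions~\cite{ST,HHT}, and pay-your-bid rules that maximize declared welfare are studied in~\cite{BLNP}. One step in Theorem~\ref{thm:supply-discount} is an analogue of Shapley's complementarity between the two sides of an assignment market~\cite{Shapley}.

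\section{Model}\label{sec:model}

There are $n$ advertisers and $m$ divisible items, each in unit supply. Advertiser $i$ has click rate $a_{ij}\ge0$ on item $j$, and the vector $a_i$ is nonzero. An allocation $x\ge0$ satisfies $\sum_i x_{ij}\le1$ for every $j$ and gives advertiser $i$ a total of $z_i=a_i\cdot x_i$ clicks.

\paragraph{Preferences.}
The type of advertiser $i$ is $\tau_i=(V_i,C_i,w_i)$. The value $V_i$ is concave, the cost of money $C_i$ is convex, both are continuous and nondecreasing on $[0,\infty)$, and $V_i(0)=C_i(0)=0$. The true budget is $w_i\in(0,\infty]$. If $w_i=\infty$, we require that $C_i$ is not identically zero. Her utility from $z$ clicks and payment $t$ is $V_i(z)-C_i(t)$ if $t\le w_i$, and $-\infty$ otherwise. Types are drawn independently. Complete information is the case of point masses.

\paragraph{Liquid welfare.}
Given her type, an advertiser's willingness to pay for a random number of clicks $z_i$ is
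\[
W_i=\max\{h\in[0,w_i]:\ C_i(h)\le\E[V_i(z_i)\mid\tau_i]\}.
\]
The liquid welfare is $\LW=\sum_i\E[W_i]$. We write $\OPT$ for its supremum over all randomized allocation rules, which may depend on the whole type profile. We assume that $\OPT$ is finite and that all rules and strategies are measurable.

\paragraph{The metagame.}
The interaction has three steps.
\begin{enumerate}
\item[\textbf{Step 1.}] The platform announces a budget control mechanism, including how it breaks ties.
\item[\textbf{Step 2.}] Each advertiser learns her type and sends a message $(v_i,B_i)$, consisting of a maximum bid per click and a declared budget.
\item[\textbf{Step 3.}] The mechanism maps the messages and click rates to an allocation $x$ and payments $t$.
\end{enumerate}
In a Bayes--Nash equilibrium, advertisers randomize independently and every type plays a best response. Under complete information we consider pure and mixed Nash equilibria, and also coarse correlated equilibria. The latter are distributions over message profiles from which no advertiser gains by switching to a fixed message. The \emph{price of anarchy} of a solution concept is the supremum of $\OPT/\LW$ over all instances and all equilibria of that kind. Pure equilibria belong to all four classes.

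\paragraph{Discussion of the model.}
For random outcomes, the expectation in $W_i$ is taken before value is converted into money, as is customary for liquid welfare at randomized equilibria. The benchmark is evaluated in the same way, so it is at least the expected complete-information optimum. Our lower bounds are deterministic and do not depend on this convention.

\section{Mechanisms}\label{sec:mechanisms}

Both mechanisms replace the maximum bid $v_i$ by an \emph{effective bid} $s_i$ and rank advertisers on item $j$ by $s_ia_{ij}$. They differ in what a winner pays, as shown in Table~\ref{tab:mechanisms}.

\begin{table}[h]
\centering
\caption{The two budget control mechanisms.}
\label{tab:mechanisms}
\medskip
\begin{tabular}{lll}
\toprule
Mechanism & Messages & Payment\\
\midrule
Pacing first-price auction (PFPA) & $v_i,B_i\in[0,\infty]$, not both infinite & $t_i=s_iz_i$\\
Bid-discount first-price auction (BDFPA) & $v_i\in[0,\infty)$, $B_i\in[0,\infty]$ & $t_i=v_iz_i$\\
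\bottomrule
\end{tabular}
\end{table}

\subsection{Budget-Extracting Outcomes}

The following is the condition of~\cite{Chen}, written for finitely many items and no reserve price.

\begin{definition}[Budget-extracting outcome]\label{def:outcome}
Let $s_i\in[0,v_i]$ be finite effective bids, and let $p_j=\max_i s_ia_{ij}$. An allocation $x$, with payments as in Table~\ref{tab:mechanisms}, is \emph{budget-extracting} if:
\begin{enumerate}
\item $x_{ij}>0$ only if $s_ia_{ij}=p_j$, and every item with $p_j>0$ is fully allocated;
\item $t_i\le B_i$ for every $i$, with equality whenever $s_i<v_i$.
\end{enumerate}
\end{definition}

Each mechanism returns a budget-extracting outcome, chosen by an arbitrary fixed tie-breaking rule. For PFPA this is a first-price pacing equilibrium~\cite{Conitzer}, so the metagame is the one in~\cite{FLS}. For BDFPA, consider a supply vector $\sigma\in[0,1]^m$ and the linear program
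\begin{equation}\label{eq:primal}
F(\sigma)=\max_{x\ge0}\Big\{\sum_i v_i\,a_i\cdot x_i:\ \sum_i x_{ij}\le\sigma_j\ \ \forall j,\quad v_i\,a_i\cdot x_i\le B_i\ \ \forall i\Big\}.
\end{equation}

\begin{proposition}\label{prop:existence}
Both mechanisms have a budget-extracting outcome for every message profile. The budget-extracting allocations of BDFPA are exactly the optimal solutions of~\eqref{eq:primal} with $\sigma=\one$. Moreover,
\begin{equation}\label{eq:dual}
F(\sigma)=\min_{\alpha\in[0,1]^n}\ \sum_j\sigma_j\max_i\alpha_iv_ia_{ij}+\sum_{i:B_i<\infty}B_i(1-\alpha_i),
\end{equation}
where $\alpha_i=1$ is required whenever $B_i=\infty$.
\end{proposition}

This proposition restates results of~\cite{Conitzer,Chen} in our setting; see Appendix~\ref{app:existence}. We write $\pi_j$ for the revenue collected on item $j$. Thus $\pi_j=p_j$ in PFPA and $\pi_j=\sum_iv_ia_{ij}x_{ij}$ in BDFPA. In both cases $\sum_j\pi_j=\sum_it_i$.

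\section{Price of Anarchy Results}\label{sec:poa}

We treat pacing first and bid discounts second. The proofs for this section are in Appendix~\ref{app:poa}.

\subsection{Pacing}

\begin{theorem}\label{thm:pacing}
Under any tie-breaking rule, the price of anarchy of PFPA is $\varphi^2=(3+\sqrt5)/2$ for each of pure, mixed, coarse correlated and Bayes--Nash equilibria. The same holds if advertisers may only send messages of the form $(\infty,B)$.
\end{theorem}

For the upper bound, we compare an advertiser's willingness to pay $W$ at equilibrium with its value $W^*$ in the benchmark. Let $\bar t$ be her expected payment, and let $P$ be the expected equilibrium revenue from her benchmark bundle. We prove
\[
\varphi^2W\ \ge\ W^*+\varphi(\bar t-P).
\]
Summed over advertisers, the last term is nonnegative. A convex cost complicates the proof, because utility is then not measured in money. We handle this by using only deviations that declare a budget of at least $\bar t$.

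The lower bound rests on the uniformity of bids. To compete for a contested item, an advertiser must also raise the price of an item that she currently gets almost for free. She may then prefer not to compete at all.

\begin{example}\label{ex:counter}
There are two items and four advertisers, all with $C(t)=t$.
\begin{itemize}
\item Advertiser 1 has click rates $(2.79,\,1.21)$, value $1$ per click, and no budget.
\item Advertisers 2 and 3 have click rates $(1,0)$, value $100$ per click, and budget $0.5$ each.
\item Advertiser 4 has click rates $(0,1)$, value $100$ per click, and budget $0.01$.
\end{itemize}
Let everyone declare an infinite maximum bid, with budgets $0.1$, $0.5$, $0.5$ and $0.01$. The prices are $1$ and $0.11$. Advertiser 1 has effective bid $1/11$ and buys only item 2. She gets $1.1$ clicks and utility $1$.

This is a pure equilibrium. Advertisers 2, 3 and 4 already spend their true budgets, and spending less would lose them far more value than it saves. If advertiser 1 sends any message that results in an effective bid $s\in(0,1)$, her utility is
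\[
(1-s)\big[(2.79-1/s)^++(1.21-0.01/s)^+\big].
\]
When the first term in the brackets vanishes, this is at most $(1.1-0.1)^2=1$. Otherwise it is at most $(1-s)(4-1/s)\le1$.

The equilibrium has $\LW=1.1+1+0.01=2.11$. Now give advertiser 1 a $0.99$ share of both items. The remainder is enough for the others to value their shares at their full budgets. Hence $\OPT\ge3.96+1.01=4.97$, and the ratio exceeds $2.35$.
\end{example}

At this equilibrium, advertiser 1 values item 1 at almost three times its price, yet a small increase in her budget buys none of it. The example needs two items and does not conflict with the results of~\cite{FLS} for a single item.

\subsection{Bid Discounts}

Let $r\approx0.1586$ be the unique solution in $(0,1)$ of $\ln r=r-2$, and define
\[
\gamma=\frac{2-r}{1-r}\approx2.188 .
\]

\begin{theorem}\label{thm:discount}
Under any tie-breaking rule, every Bayes--Nash or coarse correlated equilibrium of BDFPA satisfies $\OPT\le\gamma\cdot\LW$.
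\end{theorem}

To compare this with other forms of budget control, we place two requirements on a platform. It should run the usual first-price auction when no one declares a budget. It should also never let a budget help an advertiser undercut a rival who has none.

\begin{definition}[First-price platform]\label{def:platform}
A \emph{first-price platform} accepts at least all messages $(v,\infty)$ with finite $v$, charges nonnegative payments, and satisfies the following.
\begin{enumerate}
\item If all declared budgets are infinite, every item with a positive bid $v_ia_{ij}$ goes entirely to a highest bidder. Ties follow a fixed priority order, and advertiser $i$ pays $v_i$ per click.
\item If $z_i>0$ and $x_{ij}>0$, then $(t_i/z_i)\,a_{ij}\ge v_ka_{kj}$ for every $k\ne i$ with $B_k=\infty$.
\end{enumerate}
\end{definition}

With priority tie-breaking, PFPA and BDFPA are first-price platforms. Indeed, $B_k=\infty$ forces $s_k=v_k$, and each advertiser pays at least her effective bid per click.

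\begin{theorem}\label{thm:lower}
Every first-price platform has price of anarchy at least $\gamma$ for pure equilibria.
\end{theorem}

\begin{corollary}
With priority tie-breaking, BDFPA has price of anarchy exactly $\gamma$ for all four solution concepts. This is the smallest value attained by any first-price platform.
\end{corollary}

Priority tie-breaking serves only to make the bad equilibria exact. With another tie-breaking rule, lowering the losing bids slightly gives approximate equilibria of any desired precision.

Bid discounts retain their advantage when declared budgets are purely strategic.

\begin{theorem}\label{thm:nobudget}
Suppose that $C_i(t)=t$ and $w_i=\infty$ for all $i$. For all four solution concepts, the price of anarchy of PFPA is $2$, and that of BDFPA with priority tie-breaking is $e/(e-1)$. No first-price platform has a smaller price of anarchy than $e/(e-1)$.
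\end{theorem}

\section{Structural Properties of the Mechanisms}\label{sec:structure}

The upper bounds rely on two statements about a single deviation. Fix a message profile, called the \emph{reference profile}, and let $\pi$ be its vector of item revenues. Fix an advertiser $i$ and a target bundle $y\in[0,1]^m$ with $\bar z=a_i\cdot y>0$. Only advertiser $i$ changes her message. The proofs are in Appendix~\ref{app:structure} and do not use Section~\ref{sec:poa}.

\subsection{Properties of PFPA}

\begin{theorem}\label{thm:supply-pacing}
If advertiser $i$ switches to $(\infty,B)$ with $0<B<\infty$, she pays $B$ and receives at least
\[
\frac{B}{B+\pi\cdot y}\,\bar z
\]
clicks.
\end{theorem}

A rival can raise her effective bid only if her budget was already exhausted. The rivals who do so bring no new money, so the total increase in prices is at most the deviator's spending.

\subsection{Properties of BDFPA}

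\begin{theorem}\label{thm:supply-discount}
For $\theta>0$, suppose that advertiser $i$ switches to $(\theta/\bar z,\theta)$, and let $q(\theta)\bar z$ be the number of clicks she receives. Then $q(\theta)\in[0,1]$, she pays $\theta q(\theta)$, the function $q$ is nondecreasing, and
\[
\int_0^h\big(1-q(\theta)\big)\,d\theta\ \le\ \pi\cdot y\qquad\text{for every }h>0 .
\]
\end{theorem}

The two guarantees explain the different constants. Write $P=\pi\cdot y$. Under pacing, a rival who loses clicks bids more for the remaining ones. An advertiser who bids $\theta/\bar z$ per click may then miss a fraction $\min\{1,P/\theta\}$ of her target, and the area under this curve is infinite. Under bid discounts, a rival never bids above the price she was already paying, and the corresponding area is at most $P$.

\section{Concluding Remarks}\label{sec:conclusion}

We determined the price of anarchy of strategic budget selection under first-price pacing. Its value is $\varphi^2$ for pure equilibria and does not grow with randomization or independent private types. Using multipliers only for ranking lowers it to $\gamma$, which is optimal among first-price platforms.

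Three questions remain. First, our pacing instances use two items, and we have not determined the mixed or Bayesian price of anarchy for one item. Second, the Bayesian bounds use independence, and we do not know what happens with correlated types. Third, Theorem~\ref{thm:lower} does not cover other payment rules. For one resource, no mechanism with scalar messages beats $2-1/n$~\cite{CV21}. It would be interesting to know whether a platform with two-number messages can reach $2$ in the present model.

\appendix

\section{Proof of Proposition~\ref{prop:existence}}\label{app:existence}

\paragraph{PFPA.}
Conitzer et al.~\cite{Conitzer} prove that an outcome satisfying Definition~\ref{def:outcome} with $t_i=s_iz_i$ exists when all maximum bids are finite and all budgets are finite and positive. We reduce to that case. An advertiser with $B_i=0$ is assigned $s_i=0$ and no items. An infinite $B_i$ is replaced by a number larger than $v_i\sum_ja_{ij}$. This budget cannot be exhausted, so $s_i=v_i$. Finally, an infinite $v_i$ is replaced by a number so large that $s_i=v_i$ would make some price exceed the sum of all budgets. Then $s_i$ is below this number, so $t_i=B_i$.

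\paragraph{BDFPA.}
Give the supply constraints in~\eqref{eq:primal} multipliers $p_j\ge0$, and the finite budget constraints multipliers $1-\alpha_i\ge0$. Set $\alpha_i=1$ if $B_i=\infty$. The dual constraints are $p_j\ge\alpha_iv_ia_{ij}$. Raising a negative $\alpha_i$ to zero preserves feasibility and does not increase the objective. Taking the smallest feasible $p$ then gives~\eqref{eq:dual}.

For $\sigma=\one$ and $s_i=\alpha_iv_i$, complementary slackness implies both conditions of Definition~\ref{def:outcome}. Conversely, a budget-extracting outcome satisfies complementary slackness with $\alpha_i=s_i/v_i$, where $\alpha_i=1$ if $v_i=0$. \qed

\section{Proofs in Section~\ref{sec:poa}}\label{app:poa}

\subsection{Preparations}

Fix a Bayes--Nash or coarse correlated equilibrium of either mechanism, and fix any allocation rule $x^*$. Let $\bar\pi$ be the expected vector of item revenues at equilibrium. Fix an advertiser $i$ and her type $\tau_i=(V,C,w)$. Conditional on this type, define:
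\begin{itemize}
\item $u$, $\bar t$ and $W$, her expected utility, expected payment and willingness to pay at equilibrium;
\item $W^*$, her willingness to pay under $x^*$;
\item $y=\E[x_i^*\mid\tau_i]$, $\bar z=a_i\cdot y$ and $P=\bar\pi\cdot y$.
\end{itemize}
We restore the index $i$ when summing over advertisers.

A declared budget of zero guarantees nonnegative utility, so $u\ge0$. Her payment is therefore at most $w$ almost surely, and Jensen's inequality gives $C(\bar t)\le\E[C(t_i)\mid\tau_i]\le\E[V(z_i)\mid\tau_i]$. Together with the concavity of $V$, this yields
\begin{equation}\label{eq:basic}
\bar t\le W,\qquad W^*\le w,\qquad C(W^*)\le V(\bar z).
\end{equation}
In particular, the expected revenue is finite. Since $\sum_i\E[x^*_{ij}]\le1$ for every $j$,
\begin{equation}\label{eq:cover}
\sum_i\E[P_i]\le\sum_j\bar\pi_j=\sum_i\E[\bar t_i].
\end{equation}

\begin{lemma}\label{lem:deviation}
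Suppose that $\bar z>0$ and $W^*>0$.
\begin{enumerate}
\item In PFPA, $u\ge C(W^*)\frac{B}{B+P}-C(B)$ for every $B\in(0,W^*]$.
\item In BDFPA, there is a nondecreasing $\zeta:(0,\infty)\to[0,1]$ such that $\int_0^h(1-\zeta)\le P$ for all $h>0$, and $u\ge\zeta(\theta)\big(C(W^*)-C(\theta)\big)$ for every $\theta\in(0,W^*]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose a random reference profile. In a coarse correlated equilibrium, take the realized profile. In a Bayes--Nash equilibrium, take the realized messages of the others and an independent draw from the unconditional distribution of $i$'s message. By independence, conditional on $\tau_i$ this profile has the unconditional equilibrium distribution. In both cases its revenue vector satisfies $\E[\pi\cdot y]=P$.

In PFPA, consider the deviation $(\infty,B)$, which respects the true budget. Concavity gives $V(q\bar z)\ge qV(\bar z)\ge qC(W^*)$ for $q\in[0,1]$. By Theorem~\ref{thm:supply-pacing}, the expected utility of the deviation is at least
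\[
C(W^*)\,\E\Big[\frac{B}{B+\pi\cdot y}\Big]-C(B)\ \ge\ C(W^*)\frac{B}{B+P}-C(B),
\]
where the second step is Jensen's inequality.

In BDFPA, consider the deviation $(\theta/\bar z,\theta)$ and let $\zeta(\theta)=\E[q(\theta)]$. Theorem~\ref{thm:supply-discount} and Fubini's theorem give the integral bound. The payment $\theta q$ is at most $w$, and $C(\theta q)\le qC(\theta)$ by convexity. The realized utility is thus at least $q\,(C(W^*)-C(\theta))$, and we take expectations.
\end{proof}

The next lemma converts utility into money. Write $d=W-\bar t\ge0$.

\begin{lemma}\label{lem:money}
Suppose that $W<W^*$. Then $\bar z>0$. For every $h\in[\bar t,W^*)$, the slope
\[
\kappa_h=\frac{C(W^*)-C(h)}{W^*-h}
\]
satisfies $\kappa_h\ge C(W^*)/W^*>0$ and $u\le\kappa_h\,d$.
\end{lemma}

\begin{proof}
Since $W<W^*\le w$, the definition of $W$ and the continuity of $C$ give
\[
\E[V(z_i)\mid\tau_i]=C(W)<C(W^*).
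\]
Hence $V(\bar z)\ge C(W^*)>0$, so $\bar z>0$. Jensen's inequality gives $u\le C(W)-C(\bar t)$. The slope of a chord of a convex function is nondecreasing in both endpoints. Comparing $[h,W^*]$ with $[0,W^*]$ proves the first inequality. Comparing it with $[\bar t,W]$ proves the second, which is immediate if $d=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pacing}}

\paragraph{Upper bound.}
We show that every advertiser and type satisfies
\begin{equation}\label{eq:target-pacing}
\varphi^2W\ge W^*+\varphi(\bar t-P).
\end{equation}
Taking expectations, summing, and applying~\eqref{eq:cover} shows that $\varphi^2\LW$ is at least the liquid welfare of $x^*$. Since $x^*$ is arbitrary, the upper bound follows.

If $W\ge W^*$, then $\varphi^2W=W+\varphi W\ge W^*+\varphi\bar t$ by~\eqref{eq:basic}. Otherwise, measure money in units of $W^*$, so that $\bar t\le W<W^*=1$. Since $\varphi^2-\varphi=1$, inequality~\eqref{eq:target-pacing} becomes
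\begin{equation}\label{eq:goal}
\bar t+\varphi^2d+\varphi P\ge1.
\end{equation}
For any positive $B\in[\bar t,1)$, Lemmas~\ref{lem:deviation} and~\ref{lem:money} give
\[
\kappa_Bd\ \ge\ u\ \ge\ \kappa_B(1-B)-C(1)\frac{P}{B+P}\ \ge\ \kappa_B\Big(1-B-\frac{P}{B+P}\Big).
\]
Dividing by $\kappa_B$,
\begin{equation}\label{eq:d}
d\ge\frac{B}{B+P}-B.
\end{equation}

\emph{Case 1: $\bar t\le\varphi^{-3}$.} Take $B=\varphi^{-3}$. By~\eqref{eq:d}, the identity $\varphi^2+\varphi=\varphi^3$ and the AM--GM inequality,
\[
\varphi^2d+\varphi P\ \ge\ \frac{\varphi^2B}{B+P}+\varphi(B+P)-\varphi^3B\ \ge\ 2\sqrt{\varphi^3B}-\varphi^3B=1.
\]

\emph{Case 2: $\bar t>\varphi^{-3}$.} Take $B=\bar t$. Then~\eqref{eq:d} and AM--GM give $d+P\ge2\sqrt{\bar t}-2\bar t$. As $d\ge0$ and $2\varphi=1+\sqrt5$,
\[
\bar t+\varphi^2d+\varphi P\ \ge\ \bar t+2\varphi\big(\sqrt{\bar t}-\bar t\big)=1+\big(1-\sqrt{\bar t}\big)\big(\sqrt{5\bar t}-1\big).
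\]
This is at least $1$, because $1>\bar t>\varphi^{-3}>1/5$.

Both cases prove~\eqref{eq:goal}. All deviations used have the form $(\infty,B)$.

\paragraph{Lower bound.}
Fix $K>1$ and an integer $k\ge2$. For $\varepsilon>0$, define
\[
U=(K-1+\sqrt\varepsilon)^2,\qquad Y=K^2-U,\qquad\beta=\sqrt{U\varepsilon}-\varepsilon,\qquad H_0=\frac{(\beta+\varepsilon)^2}{\beta}.
\]
Then $\beta=(K-1)\sqrt\varepsilon>0$, and $H_0\to0$ as $\varepsilon\to0$. Take $\varepsilon$ small enough that $Y>0$ and $H_0<U/(2Y)$. There are two items, and everyone has $C(t)=t$.
\begin{itemize}
\item Advertiser 1 has click rates $(Y,U)$, value $1$ per click and no budget. She sends $(\infty,\beta)$.
\item There are $k$ rivals with click rates $(1,0)$, value $H_1\ge k/(k-1)$ per click and budget $1/k$. Each sends $(\infty,1/k)$.
\item There is one rival with click rates $(0,1)$, value $H_2\ge H_0$ per click and budget $\varepsilon$. She sends $(\infty,\varepsilon)$.
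\end{itemize}

\begin{lemma}\label{lem:instance}
This profile is a pure equilibrium of PFPA, and advertiser 1 receives $U-\sqrt{U\varepsilon}$ clicks. If $H_1=k/(k-1)$ and $H_2=H_0$, it remains an equilibrium when all true budgets are infinite.
\end{lemma}

\begin{proof}
An advertiser with an infinite maximum bid spends exactly her declared budget. Suppose that advertiser 1 and the rivals on item 1 keep their messages, and that $p_2\le H_0$. Then $p_1\ge1$ and $s_1Y\le p_2Y/U<1$. We conclude:
\begin{equation}\label{eq:stay}
\text{if $p_2\le H_0$, advertiser 1 spends all of $\beta$ on item 2.}
\end{equation}
The hypothesis holds whenever the rival on item 2 pays at most $\varepsilon$, since then $p_2\le\beta+\varepsilon\le H_0$.

In the proposed profile, therefore, $p_1=1$ and $p_2=\beta+\varepsilon=\sqrt{U\varepsilon}$. Advertiser 1 receives $U\beta/p_2=U-\sqrt{U\varepsilon}$ clicks, and her utility is $(\sqrt U-\sqrt\varepsilon)^2=(K-1)^2$.

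\emph{Advertiser 1.} Suppose a deviation gives her effective bid $s$, so that her utility is $(1-s)z_1$. We may assume that $z_1>0$ and $s<1$. Both prices are positive, so $s>0$. The rivals still spend $1$ on item 1 and $\varepsilon$ on item 2. If she buys some of item 1, its price is $sY$, and it gives her $Y-1/s$ clicks. Likewise, item 2 gives her $U-\varepsilon/s$ clicks if she buys any of it. By AM--GM,
\[
(1-s)(M-c/s)\le(\sqrt M-\sqrt c)^2\qquad\text{for all }M,c>0.
\]
If she buys only item 2, apply this with $(M,c)=(U,\varepsilon)$. If she buys some of item 1, she has at most $Y+U-1/s$ clicks, and we apply it with $(M,c)=(K^2,1)$. In both cases her utility is at most $(K-1)^2$.

\emph{A rival on item 1.} If she pays $t$, then $p_1\ge t+(k-1)/k$. Her utility is at most
\[
\frac{H_1t}{t+(k-1)/k}-t.
\]
At $t=1/k$, this concave function equals her current utility and has derivative $H_1(k-1)/k-1\ge0$. So no $t\le1/k$ is better. If $H_1=k/(k-1)$, no $t$ at all is better.

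\emph{The rival on item 2.} If she pays $t\le\varepsilon$, then by~\eqref{eq:stay} her utility is $H_2t/(t+\beta)-t$. This function is concave, with derivative $H_2/H_0-1\ge0$ at $t=\varepsilon$. So no $t\le\varepsilon$ is better. If $H_2=H_0$, then $t=\varepsilon$ is its global maximizer. In that case, a deviation with $p_2>H_0$ gives nonpositive utility, and every other deviation is covered by~\eqref{eq:stay}.
\end{proof}

Now take $K=\varphi$, $k=2$ and $H_1=H_2=H$ large. At equilibrium, each rival's willingness to pay equals her budget, so
\[
\LW=U-\sqrt{U\varepsilon}+1+\varepsilon.
\]
The rivals need at most a $1/H$ share of each item to retain this willingness to pay. Giving the rest to advertiser 1 shows that $\OPT\ge\varphi^2(1-1/H)+1+\varepsilon$. As $H\to\infty$ and $\varepsilon\to0$, we have $U\to(\varphi-1)^2=\varphi^{-2}$. The resulting lower bound on $\OPT/\LW$ tends to
\[
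\frac{\varphi^2+1}{\varphi^{-2}+1}=\varphi^2.
\]
The equilibrium uses only messages of the form $(\infty,B)$, and the argument applies to every tie-breaking rule. \qed

\subsection{Proof of Theorem~\ref{thm:discount}}

Let $\nu=\gamma-1=1/(1-r)$. We use the convention $0\ln0=0$. The function $g(\rho)=\rho+\nu(1+\rho\ln\rho)$ is convex on $[0,1]$. Since $\ln r=r-2$, we have $g'(r)=0$ and $1+r\ln r=(1-r)^2$. Therefore
\begin{equation}\label{eq:g}
g(\rho)\ge g(r)=1\qquad\text{for all }\rho\in[0,1].
\end{equation}

By~\eqref{eq:cover}, it suffices to prove that
\[
\gamma W\ge W^*+\nu(\bar t-P)
\]
for every advertiser and type. If $W\ge W^*$, this follows from $\bar t\le W$. Otherwise, normalize $W^*=1$. The goal becomes $\bar t+\gamma d+\nu P\ge1$.

For $\theta\in(\bar t,1)$, Lemmas~\ref{lem:deviation} and~\ref{lem:money} give
\[
\kappa_\theta d\ge u\ge\zeta(\theta)\,\kappa_\theta(1-\theta),
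\]
so $\zeta(\theta)\le d/(1-\theta)$. Since $\bar t+d=W<1$, the number $\rho=d/(1-\bar t)$ lies in $[0,1)$. Using $\zeta\le1$ on $(0,\bar t]$,
\[
P\ \ge\ \int_{\bar t}^{1-d}\Big(1-\frac{d}{1-\theta}\Big)d\theta=(1-\bar t)(1-\rho+\rho\ln\rho).
\]
With~\eqref{eq:g}, we obtain
\[
\bar t+\gamma d+\nu P\ \ge\ \bar t+(1-\bar t)\,g(\rho)\ \ge\ 1. \qquad\qed
\]

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Fix $\rho,\delta\in(0,1)$, an integer $M\ge1$ and $H>1$. The items are $0,1,\dots,M$. Define
\[
Z_j=\rho+(1-\rho)\frac jM,\qquad\theta_j=1-\frac{(1-\delta)\rho}{Z_j}.
\]
Thus $\delta=\theta_0<\theta_1<\dots<\theta_M<1$. Everyone has $C(t)=t$ and declares an infinite budget.
\begin{itemize}
\item Advertiser 1 has value $1$ per click and no true budget. Her click rates are $a_{10}=\rho$ and $a_{1j}=(1-\rho)/M$ for $j\ge1$, so items $0,\dots,j$ give her $Z_j$ clicks. She bids $\delta$. Let $A_j=\theta_ja_{1j}$.
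\item Each item $j\ge1$ has a \emph{holder}, with click rate $1$ on that item only, value $H$ per click and true budget $A_j$. She bids $A_j$.
\item Each item $j\ge0$ has a \emph{price setter}, with click rate $1$ on that item only, value $A_j$ per click and no true budget. She bids $A_j$.
\end{itemize}
Assign the roles so that the price setters come last in the priority order. By the first condition of Definition~\ref{def:platform}, advertiser 1 wins item 0 and has utility $(1-\delta)\rho$. Each holder wins her item and pays $A_j$.

We check the equilibrium conditions with the second condition of Definition~\ref{def:platform}. Whoever deviates, every item $j$ still has a bid of $A_j$ from another advertiser with an infinite declared budget. A deviator who gets no clicks has utility at most zero.
\begin{itemize}
\item A price setter pays at least $A_j$ per click, so her utility is at most $0$.
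\item A holder pays at least $A_j$ per click and gets at most one click, so her utility is at most $H-A_j$.
\item If $j$ is the largest index of an item that advertiser 1 receives, she pays at least $\theta_j$ per click and gets at most $Z_j$ clicks. Her utility is at most $(1-\theta_j)Z_j=(1-\delta)\rho$.
\end{itemize}
The profile is therefore a pure equilibrium.

Let $A=\sum_{j\ge1}A_j$. Then $\LW=\rho+A$. Giving each holder a $1/H$ share of her item, and everything else to advertiser 1, shows that $\OPT\ge1-1/H+A$. As $\delta\to0$ and $M\to\infty$,
\[
A\ \longrightarrow\ \int_\rho^1\Big(1-\frac\rho Z\Big)dZ=1-\rho+\rho\ln\rho.
\]
Take $\rho=r$ and let $H\to\infty$. Since $1+r\ln r=(1-r)^2$, the lower bound on $\OPT/\LW$ tends to
\[
\frac{(1-r)+(1-r)^2}{(1-r)^2}=\frac{2-r}{1-r}=\gamma. \qquad\qed
\]

\subsection{Proof of Theorem~\ref{thm:nobudget}}

\paragraph{Upper bounds.}
Here $W=u+\bar t$. By~\eqref{eq:cover}, it suffices to show that $u+P\ge W^*/2$ in PFPA and $u+P\ge(1-1/e)W^*$ in BDFPA. Both are trivial if $W^*=0$. Otherwise $\bar z>0$, and we normalize $W^*=1$.

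In PFPA, Lemma~\ref{lem:deviation} with $B=1/4$ gives
\[
u+P\ge\frac{B}{B+P}+(B+P)-2B\ge2\sqrt B-2B=\frac12.
\]
In BDFPA, we may assume $u<1$. Lemma~\ref{lem:deviation} gives $\zeta(\theta)\le u/(1-\theta)$ on $(0,1)$, so
\[
u+P\ge u+\int_0^{1-u}\Big(1-\frac{u}{1-\theta}\Big)d\theta=1+u\ln u\ge1-\frac1e.
\]

\paragraph{Lower bounds.}
For PFPA, apply Lemma~\ref{lem:instance} with $K=2$, $H_1=k/(k-1)$, $H_2=H_0$ and no true budgets. As $\varepsilon\to0$ and $k\to\infty$, the equilibrium welfare tends to $2$. Giving both items to advertiser 1 yields $4$.

For a first-price platform, take the instance of Appendix~\ref{app:lower} with $\rho=1/e$. Give each holder value $A_j$ per click and no true budget. Her utility is now zero, and no deviation makes it positive, so the profile is still an equilibrium. Its welfare is $\rho+A$, which tends to $1-1/e$, while $\OPT\ge1$. \qed

\section{Proofs in Section~\ref{sec:structure}}\label{app:structure}

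\subsection{Proof of Theorem~\ref{thm:supply-pacing}}

Let $(s,p,x,t)$ be the outcome at the reference profile, so that $\pi=p$. Let $(s',p',x',t')$ be the outcome after the deviation. Since $s_i'$ is finite and her maximum bid is infinite, advertiser $i$ pays $t_i'=s_i'z_i'=B$. Define
\[
J=\{j:p_j'>p_j\},\qquad S=\{k\ne i:s_k'>s_k\}.
\]
We make three observations.
\begin{enumerate}
\item If $k\in S$, then $s_k<v_k$. Hence $t_k=B_k\ge t_k'$.
\item If $k\in S$ and $p_jx_{kj}>0$, then $p_j=s_ka_{kj}<s_k'a_{kj}\le p_j'$, so $j\in J$. Since $t_k=\sum_jp_jx_{kj}$, it follows that $\sum_{k\in S}t_k\le\sum_{j\in J}p_j$.
\item If $j\in J$, then $p_j'>0$, so item $j$ is fully allocated in $x'$. Any $k\ne i$ with $x_{kj}'>0$ has $s_k'a_{kj}=p_j'>p_j\ge s_ka_{kj}$, so $k\in S$. Hence $\sum_{j\in J}p_j'\le B+\sum_{k\in S}t_k'$.
\end{enumerate}
Together they give $\sum_j(p_j'-p_j)^+\le B$. Since $s_i'a_{ij}\le p_j'$ and $0\le y_j\le1$,
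\[
s_i'\,\bar z\le p'\cdot y\le p\cdot y+B.
\]
Therefore $z_i'=B/s_i'\ge\bar zB/(B+p\cdot y)$. \qed

\subsection{Proof of Theorem~\ref{thm:supply-discount}}

Let $F$ be the value of~\eqref{eq:primal} at the reference profile. Let $F_{-i}$ be the value of the same program with advertiser $i$ removed. We first bound the revenue that her rivals lose when the bundle $y$ is taken away.

\begin{lemma}\label{lem:displacement}
$F_{-i}(\one)-F_{-i}(\one-y)\ \le\ F(\one)-F(\one-y)\ \le\ \pi\cdot y$.
\end{lemma}

\begin{proof}
Let $x$ be the reference allocation, which attains $F(\one)$ by Proposition~\ref{prop:existence}. The allocation with entries $(1-y_j)x_{kj}$ is feasible for the supply $\one-y$ and has value $F(\one)-\pi\cdot y$. This proves the second inequality.

For the first, we use the dual~\eqref{eq:dual}. Let $\alpha$ be optimal for $F(\one)$, with $p_j=\max_k\alpha_kv_ka_{kj}$. Let $\alpha'$ be optimal for $F_{-i}(\one-y)$, with $p_j'=\max_{k\ne i}\alpha_k'v_ka_{kj}$. We construct two dual solutions.
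\begin{itemize}
\item For $F_{-i}(\one)$, give each $k\ne i$ the multiplier $\min\{\alpha_k,\alpha_k'\}$. The price of item $j$ is then at most $\min\{p_j,p_j'\}$.
\item For $F(\one-y)$, give each $k\ne i$ the multiplier $\max\{\alpha_k,\alpha_k'\}$, and give $i$ the multiplier $\alpha_i$. The price of item $j$ is then $\max\{p_j,p_j'\}$.
\end{itemize}
Advertisers with infinite budgets keep multiplier $1$, so both solutions are feasible. Their budget terms have the same sum as those of $\alpha$ and $\alpha'$. The price terms of item $j$ sum to at most
\[
\min\{p_j,p_j'\}+(1-y_j)\max\{p_j,p_j'\}=p_j+p_j'-y_j\max\{p_j,p_j'\}\le p_j+(1-y_j)p_j'.
\]
Summing over items gives $F_{-i}(\one)+F(\one-y)\le F(\one)+F_{-i}(\one-y)$.
\end{proof}

Under the message $(\theta/\bar z,\theta)$ with $\theta>0$, the budget constraint of advertiser $i$ reads $a_i\cdot x_i\le\bar z$. Thus $q(\theta)\in[0,1]$, and she pays $\theta q(\theta)$. The feasible region of~\eqref{eq:primal} is now a polytope $X$ that does not depend on $\theta$. For $\theta\ge0$, define
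\[
\Lambda(\theta)=\max_{x\in X}\Big\{\theta\,\frac{a_i\cdot x_i}{\bar z}+\sum_{k\ne i}v_k\,a_k\cdot x_k\Big\}.
\]
This function is continuous and convex, and $\Lambda(0)=F_{-i}(\one)$. By Proposition~\ref{prop:existence}, the allocation chosen by BDFPA attains the maximum. Hence $q(\theta)$ is a subgradient of $\Lambda$ at $\theta$, whatever the tie-breaking rule. It follows that $q$ is nondecreasing and that
\[
\int_0^hq(\theta)\,d\theta=\Lambda(h)-F_{-i}(\one).
\]
Giving $y$ to advertiser $i$ and allocating the rest optimally among her rivals is feasible, so $\Lambda(h)\ge h+F_{-i}(\one-y)$. By Lemma~\ref{lem:displacement},
\[
\int_0^h\big(1-q(\theta)\big)\,d\theta\ \le\ F_{-i}(\one)-F_{-i}(\one-y)\ \le\ \pi\cdot y. \qquad\qed
\]

\end{document}
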